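\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\e}{\varepsilon}
\newcommand{\1}{\mathbf 1}
\newcommand{\0}{\mathbf 0}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A short proof of the $(\log n)^{\Omega(1)}$ integrality gap\\ for the Sparsest Cut SDP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cheeger, Kleiner and Naor proved that some $n$-point metric spaces of negative type require distortion $(\log n)^{\Omega(1)}$ to embed into $L_1$. We give a short, self-contained proof of their theorem, for the same subsets of the Heisenberg group, with any exponent below $1/4$. The proof averages an embedding repeatedly and shows that each average shortens its horizontal gradient by a definite amount. In the five-dimensional Heisenberg group the same argument gives any exponent below $1/2$.
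\end{abstract}

\section{Introduction}

For a finite metric space $(X,d)$, let $c_1(X,d)$ be the least $\Lambda\ge1$ for which some $f:X\to L_1$ satisfies $d(x,y)\le\|f(x)-f(y)\|_1\le\Lambda d(x,y)$ for all $x,y\in X$. A metric $d$ has \emph{negative type} if $\sqrt d$ is the metric of a subset of Hilbert space. We write $\lesssim$ and $\gtrsim$ for inequalities that hold up to a universal constant factor. We prove the main theorem of Cheeger, Kleiner and Naor~\cite{CKN09} in the following form.

\begin{theorem}\label{thm:main}
For every $n\ge3$ there is an $n$-point metric space $(X,d)$ of negative type with
\[
c_1(X,d)\gtrsim\left(\frac{\log n}{\log\log n}\right)^{1/4}.
\]
In particular, $c_1(X,d)\ge(\log n)^{1/5}$ when $n$ is large.
\end{theorem}

Khot and Vishnoi~\cite{KV} first showed that $c_1$ is unbounded on metrics of negative type. Lee and Naor~\cite{LN} gave a second example, based on the theorem of Cheeger and Kleiner~\cite{CK1,CK2} that the Heisenberg group does not embed into $L_1$. The bound $(\log n)^c$ of~\cite{CKN09}, with a very small $c>0$, rests on a stability theorem for monotone sets proved in~\cite{CKN11}. Using corona decompositions, Naor and Young found the sharp growth rates: $(\log n)^{1/4}$ for the three-dimensional group~\cite{NY22} and $\sqrt{\log n}$ for the five-dimensional one~\cite{NY18}. The latter is the worst possible for negative type, by Chang, Naor and Ren~\cite{CNR}. A recent preprint of OpenAI~\cite{OAI} obtains $\sqrt{\log n}/(\log\log n)^3$ along a sequence of $n$, even for average distortion. It uses a different metric, built from random families of directions, extensions of Hilbert kernels, and a repair of the triangle inequalities.

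What is new here is the proof. It uses the fundamental theorem of calculus and the Cauchy--Schwarz inequality, and needs no cut measures, sets of finite perimeter, or classification of sets. The lower bound is proved in Sections~\ref{sec:avg}--\ref{sec:finish}.

We recall the algorithmic meaning of Theorem~\ref{thm:main}. Given symmetric capacities and demands $C,D:\{1,\dots,n\}^2\to[0,\infty)$, consider the ratio
\[
\frac{\sum_{i,j}C(i,j)d(i,j)}{\sum_{i,j}D(i,j)d(i,j)}.
\]
The Sparsest Cut value $\Phi^*(C,D)$ is its minimum over the cut semi-metrics $d(i,j)=|\1_S(i)-\1_S(j)|$. The Goemans--Linial SDP value $M^*(C,D)$ is its minimum over semi-metrics of negative type.

\begin{theorem}\label{thm:gap}
For every $n\ge3$ there are $C,D$ with $\Phi^*(C,D)/M^*(C,D)\gtrsim(\log n/\log\log n)^{1/4}$.
\end{theorem}

This follows from Theorem~\ref{thm:main} by the usual duality~\cite[Chapter 15]{Mat}. Indeed, let $1\le\Lambda<c_1(X,d)$. The closed convex cone of $L_1$ semi-metrics on $X$ misses the box $\{d':d\le d'\le\Lambda d\}$. So some linear functional is nonnegative on the cone and negative on the box. Let $C$ and $D$ be the positive and negative parts of its coefficients. Then $\Phi^*(C,D)\ge1$, and evaluating at a corner of the box gives $M^*(C,D)<1/\Lambda$.

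\begin{remark}
Several ingredients have precedents. The example, and the fact that it has negative type, are due to Lee and Naor~\cite{LN}. Lemma~\ref{lem:gain} is a quantitative form, for functions, of an observation of Franchi, Serapioni and Serra Cassano~\cite{FSS} that underlies~\cite{CK1}: a set with constant horizontal normal is a vertical half-space. The loss in the triangle inequality that we estimate there is an analogue of De Giorgi's excess. Exhausting a bounded quantity over many scales is the scheme of~\cite{CKN09}, and smoothing a map at a sequence of scales goes back to Bourgain~\cite{Bou}. Austin, Naor and Tessera~\cite{ANT} used averaging on the Heisenberg group for uniformly convex targets. The sum of the Euclidean lengths of the gradients of the coordinates, which is the quantity we track, also appears in~\cite{OAI}.
\end{remark}

\section{The example}

Identify $(x,y,z)\in\R^3$ with $(\zeta,z)\in\C\times\R$, where $\zeta=x+iy$. For $p=(\zeta,z)$ and $q=(\xi,w)$ put
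\begin{equation}\label{eq:rho}
K(p,q)=|\xi-\zeta|^2+i\big(w-z-2\Im(\zeta\bar\xi)\big),
\qquad
\rho(p,q)=\big(|K(p,q)|+|\xi-\zeta|^2\big)^{1/2}.
\end{equation}
This is the function used in~\cite{LN,CKN09}. It is a metric of negative type; a proof is included in Section~\ref{sec:H}.

\begin{theorem}\label{thm:grid}
For every integer $k\ge3$ we have $c_1(\{0,\dots,k\}^3,\rho)\gtrsim(\log k/\log\log k)^{1/4}$.
\end{theorem}

To deduce Theorem~\ref{thm:main}, take the largest such grid with at most $n$ points and add further points of $\R^3$ until there are $n$. Here and below, bounded values of the parameters are absorbed in the implicit constants.

\section{Quantitative central collapse}

Let $B_R$ be the closed $\rho$-ball of radius $R$ about the origin $\0$. Call a pair of points \emph{vertical} if they have the same $\C$-coordinate.

\begin{theorem}\label{thm:collapse}
Let $R\ge3$ and let $f:\Z^3\cap B_R\to L_1$ be $1$-Lipschitz with respect to $\rho$. Then there is a vertical pair $p\ne q$ in $\Z^3\cap B_R$ with
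\[
\frac{\|f(p)-f(q)\|_1}{\rho(p,q)}\lesssim\left(\frac{\log\log R}{\log R}\right)^{1/4}.
\]
\end{theorem}

For integer $R$, the map
\[
(x,y,z)\mapsto(x+R,\ y+R,\ z+2Rx-2Ry+5R^2)
\]
preserves $\rho$, being a left translation in the group defined below. It sends $\Z^3\cap B_R$ into $\{0,\dots,10R^2\}^3$. Hence Theorem~\ref{thm:collapse} implies Theorem~\ref{thm:grid}.

The continuous collapse theorem of~\cite{CKN09} follows as well. Given a $1$-Lipschitz $f:B_1\to L_1$, apply Theorem~\ref{thm:collapse} to $Rf(\zeta/R,z/R^2)$. This produces a vertical pair in $B_1$ whose heights differ by at least $R^{-2}$ and which obeys the same bound.

It remains to prove Theorem~\ref{thm:collapse} and the assertion about negative type.

\section{The Heisenberg group}\label{sec:H}

The Heisenberg group $\HH$ is $\C\times\R$ with the product
\[
(\zeta,z)(\xi,w)=\big(\zeta+\xi,\ z+w+2\Im(\zeta\bar\xi)\big).
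\]
Its identity is $\0$, the inverse of $p$ is $-p$, and $\Z^3$ is a subgroup. Lebesgue measure is preserved by left translations, right translations and inversion. The dilations $\delta_s(\zeta,z)=(s\zeta,s^2z)$, $s>0$, are automorphisms. From~\eqref{eq:rho} we have $\rho(p,q)=\rho(\0,p^{-1}q)$ and $\rho(\delta_sp,\delta_sq)=s\rho(p,q)$, and also
\[
\max\big\{|\zeta|,\sqrt{|z|}\big\}\le\rho\big(\0,(\zeta,z)\big)\le\sqrt2\,|\zeta|+\sqrt{|z|}.
\]
Multiplying out gives two identities, valid for $a,b,\zeta\in\C$ and $z\in\R$:
\begin{align}
(a,0)(\zeta,z)&=(\zeta,z)\big(a,4\Im(a\bar\zeta)\big),\label{eq:swap}\\
(a,0)(b,0)(-a,0)(-b,0)&=\big(0,4\Im(a\bar b)\big).\label{eq:comm}
\end{align}

\begin{lemma}[Lee--Naor~\cite{LN}]\label{lem:neg}
The function $\rho$ is a metric of negative type.
\end{lemma}

\begin{proof}
Let $p=(\zeta,z)$, $q=(\xi,w)$ and $N(p)=\big||\zeta|^2+iz\big|^{1/2}$. As observed by Cygan~\cite{Cyg},
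\[
N(pq)^2=\big|(|\zeta|^2+iz)+(|\xi|^2+iw)+2\zeta\bar\xi\big|\le\big(N(p)+N(q)\big)^2.
\]
So $N(p^{-1}q)=|K(p,q)|^{1/2}$ is a metric. Hence so is $\rho$, its $\ell_2$-sum with the semi-metric $|\xi-\zeta|$.

For $s>0$ consider the Fock space vectors
\[
\psi_s(p)=e^{-s(|\zeta|^2-iz)}\Big(\sqrt{(2s)^k/k!}\;\zeta^k\Big)_{k\ge0}\in\ell_2.
\]
Since $K(p,q)=(|\zeta|^2-iz)+(|\xi|^2+iw)-2\zeta\bar\xi$, we have $\langle\psi_s(p),\psi_s(q)\rangle=e^{-sK(p,q)}$. In particular these are unit vectors. For $\Re K\ge0$ the principal square root satisfies
\[
\sqrt K=\frac1{2\sqrt\pi}\int_0^\infty\big(1-e^{-sK}\big)\frac{ds}{s^{3/2}},
\qquad
\Re\sqrt K=\sqrt{\frac{|K|+\Re K}2}.
\]
Therefore
\[
\rho(p,q)=\sqrt2\,\Re\sqrt{K(p,q)}=\frac1{\sqrt{8\pi}}\int_0^\infty\|\psi_s(p)-\psi_s(q)\|_2^2\,\frac{ds}{s^{3/2}},
\]
which is a squared Hilbert space distance.
\end{proof}

For a smooth $u:\HH\to\R$ and $v\in\C$, let
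\[
\partial_vu(p)=\frac d{ds}\Big|_{s=0}u\big(p\,(sv,0)\big).
\]
This is $\R$-linear in $v$, so it equals $\Re(\nabla u(p)\,\bar v)$ for a unique $\nabla u(p)\in\C$, the \emph{horizontal gradient}. The operator $\nabla$ commutes with left translations, and $\nabla(u\circ\delta_s)=s(\nabla u)\circ\delta_s$. For $F=(u_1,\dots,u_m):\HH\to\ell_1^m$ we write $\nabla F=(\nabla u_1,\dots,\nabla u_m)$. We give $\C^m$ the $\ell_1$ norm, so that
\[
\|\nabla F(p)\|_1=\sum_{j=1}^m|\nabla u_j(p)|.
\]

\section{Averaging over a tall cylinder}\label{sec:avg}

Fix $\e\in(0,1]$. Call a smooth map $F:\HH\to\ell_1^m$ \emph{$(\lambda,R)$-admissible} if, for all $p,q\in B_R$,
\begin{enumerate}
\item[(a)] $\|\nabla F(p)\|_1\le\lambda$;
\item[(b)] $\|F(p)-F(q)\|_1\le\rho(p,q)+1$;
\item[(c)] $\|F(p)-F(q)\|_1\ge\e\rho(p,q)-1$ whenever $p,q$ is a vertical pair.
\end{enumerate}
We will show that averaging and rescaling an admissible map preserves (b) and (c) on a smaller ball, and lowers $\lambda$ by a fixed amount. Since $\lambda$ cannot become negative, this bounds $R$.

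Put
\[
\eta=(\e/32)^2,\qquad r=\eta^{-2},\qquad t=\eta^{-10},
\]
and define two cylinders and an averaging operator by
\[
Q=\{|\zeta|\le r,\ |z|\le t\},\qquad Q'=\{|\zeta|\le r/2,\ |z|\le t/2\},\qquad Au(p)=\frac1{|Q|}\int_Qu(ph)\,dh.
\]
Here $|Q|$ is the volume of $Q$, and $A$ acts coordinatewise on vector-valued maps. Since $\eta\le2^{-7}$,
\begin{equation}\label{eq:contain}
Q\subseteq B_{2\eta^{-5}}\qquad\text{and}\qquad Q'\cdot B_{6/\eta}\subseteq Q.
\end{equation}
For the second inclusion, note that $r/2+6/\eta\le r$ and $t/2+36/\eta^2+6r/\eta\le t$.

Because $r$ is much smaller than $\sqrt t$, the operator $A$ almost commutes with $\nabla$.

\begin{lemma}\label{lem:commute}
If $F$ is $(\lambda,R)$-admissible and $pQ\subseteq B_R$, then $\|\nabla AF(p)-A\nabla F(p)\|_1\le\eta^2$.
\end{lemma}

\begin{proof}
Let $u$ be a coordinate of $F$ and let $|v|=1$. Apply~\eqref{eq:swap} with $a=sv$ and differentiate at $s=0$ to get
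\[
\partial_vAu(p)-A\partial_vu(p)=\frac1{|Q|}\int_Q4\Im(v\bar\zeta)\,\frac{d}{dz}u\big(p(\zeta,z)\big)\,dz\,d\zeta.
\]
Carrying out the integration in $z$ and maximizing over $v$ gives
\[
|\nabla Au(p)-A\nabla u(p)|\le\frac{4r}{|Q|}\int_{|\zeta|\le r}\big|u\big(p(\zeta,t)\big)-u\big(p(\zeta,-t)\big)\big|\,d\zeta.
\]
The two points in the integrand are at distance $\sqrt{2t}$. Summing over the coordinates and using (b),
\[
\|\nabla AF(p)-A\nabla F(p)\|_1\le\frac{4r}{2t}\big(\sqrt{2t}+1\big)\le\frac{4r}{\sqrt t}=4\eta^3\le\eta^2.\qedhere
\]
\end{proof}

\section{Averaging shortens the gradient}\label{sec:gain}

The next lemma is the main step. If averaging barely shortens $\nabla u$, then $\nabla u$ points mostly in one direction, and $u$ changes little in the perpendicular direction. Following a long thin rectangle whose long sides have that perpendicular direction, we find that $u$ changes little vertically. Condition (c) prevents this from happening for all coordinates at once.

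\begin{lemma}\label{lem:gain}
If $F$ is $(\lambda,R)$-admissible with $\lambda\le1$, and $pQ\subseteq B_R$, then $\|A\nabla F(p)\|_1\le\lambda-2\eta^2$.
\end{lemma}

\begin{proof}
Let $g=(0,4/\eta)$. For a coordinate $u$ of $F$ put
\[
V(u)=\frac1{|Q|}\int_{Q'}|u(phg)-u(ph)|\,dh.
\]
All averages below are evaluated at $p$. Choose a unit vector $\nu\in\C$, depending on $u$, such that $|A\nabla u|=A\partial_\nu u$.

Let $\gamma$ be the path that starts at $\0$ and moves in the directions $i\nu,\ \nu,\ -i\nu,\ -\nu$ for times $1/\eta,\ 1,\ 1/\eta,\ 1$ respectively. Here moving from $q$ in the direction $v$ means following $s\mapsto q(sv,0)$. By~\eqref{eq:comm} the path ends at $g$, whatever $\nu$ is. It stays in $B_{6/\eta}$, because its $\rho$-length is $\sqrt2(2+2/\eta)$. If $v(s)$ denotes its direction at time $s$, then
\[
|u(phg)-u(ph)|\le\int_0^{2+2/\eta}\big|\partial_{v(s)}u\big(ph\gamma(s)\big)\big|\,ds.
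\]
For each $s$, the map $h\mapsto h\gamma(s)$ preserves measure, and by~\eqref{eq:contain} it sends $Q'$ into $Q$. So integration over $h\in Q'$ gives
\begin{equation}\label{eq:loop}
V(u)\le\frac2\eta\,A|\partial_{i\nu}u|+2A|\nabla u|.
\end{equation}
Since $\nu$ and $i\nu$ are orthonormal, the Cauchy--Schwarz inequality gives, pointwise,
\begin{equation}\label{eq:cs}
\partial_\nu u+\eta|\partial_{i\nu}u|\le\sqrt{1+\eta^2}\,|\nabla u|\le\Big(1+\frac{\eta^2}2\Big)|\nabla u|.
\end{equation}
Multiply~\eqref{eq:loop} by $\eta^2/2$, add $|A\nabla u|=A\partial_\nu u$, and apply~\eqref{eq:cs}. The result no longer involves $\nu$:
\begin{equation}\label{eq:key}
|A\nabla u|+\frac{\eta^2}2V(u)\le\Big(1+\frac32\eta^2\Big)A|\nabla u|.
\end{equation}

Now sum~\eqref{eq:key} over the coordinates $u_1,\dots,u_m$ of $F$. By (a) we have $\sum_jA|\nabla u_j|\le\lambda\le1$. For $h\in Q'$, the points $ph$ and $phg$ form a vertical pair in $pQ$ at distance $2/\sqrt\eta=64/\e$. Since $|Q'|=|Q|/8$, condition (c) gives $\sum_jV(u_j)\ge63/8$. Therefore
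\[
\|A\nabla F(p)\|_1\le\lambda+\frac32\eta^2-\frac{63}{16}\eta^2\le\lambda-2\eta^2.\qedhere
\]
\end{proof}

\section{Putting things together}\label{sec:finish}

\begin{lemma}\label{lem:iterate}
If a $(1,R)$-admissible map exists, then $\log R\lesssim\eta^{-2}\log(1/\eta)$.
\end{lemma}

\begin{proof}
Suppose that $F$ is $(\lambda,R)$-admissible with $\lambda\le1$ and $R\ge\eta^{-7}$. For $p\in B_{R/2}$ we have $pQ\subseteq B_R$ by~\eqref{eq:contain}. Lemmas~\ref{lem:commute} and~\ref{lem:gain} then give
\[
\|\nabla AF(p)\|_1\le\lambda-\eta^2.
\]
By (b) and~\eqref{eq:contain} we also have $\|AF(p)-F(p)\|_1\le2\eta^{-5}+1$. So $AF$ satisfies (b) and (c) on $B_{R/2}$ with the additive error $1$ replaced by $4\eta^{-5}+3\le\eta^{-6}$. It follows that
\[
\eta^6\,(AF)\circ\delta_{\eta^{-6}}\quad\text{is $(\lambda-\eta^2,\ \eta^7R)$-admissible.}
\]

Let $J=\lfloor\eta^{-2}\rfloor+1$. Starting from a $(1,R)$-admissible map with $R\ge\eta^{-7J}$, we could take this step $J$ times. The resulting map would satisfy (a) with $\lambda=1-J\eta^2<0$, which is impossible. Hence $R<\eta^{-7J}$.
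\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:collapse}]
Let $\alpha\le1$ be the minimum of $\|f(p)-f(q)\|_1/\rho(p,q)$ over vertical pairs $p\neq q$ in $\Z^3\cap B_R$. We may assume that $\alpha>0$ and $R>4$. Every finite subset of $L_1$ is isometric to a subset of some $\ell_1^m$ (see~\cite{DL}), so we may also assume that $f$ takes values in $\ell_1^m$. We only need to smooth $f$ into an admissible map.

Extend $f$ by zero to $\Z^3$. For $p\in\HH$, let $[p]$ be the unique point of $\Z^3$ with $[p]^{-1}p\in[0,1)^3$, and put $\tilde f(p)=f([p])$. We have $\rho(p,[p])\le3$, and $p\mapsto[p]$ takes vertical pairs to vertical pairs. Thus for $p,q\in B_{R-3}$,
\begin{equation}\label{eq:coarse}
\begin{aligned}
\|\tilde f(p)-\tilde f(q)\|_1&\le\rho(p,q)+6,\\
\|\tilde f(p)-\tilde f(q)\|_1&\ge\alpha\rho(p,q)-6\quad\text{if the pair is vertical.}
\end{aligned}
\end{equation}

Fix a smooth probability density $\chi$ supported in $B_1$, and define the smooth map
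\[
G(p)=\int_\HH\tilde f(q)\,\chi(q^{-1}p)\,dq.
\]
Since $\int\chi(q^{-1}p)\,dq=1$ for every $p$, each coordinate of $G$ satisfies
\[
\nabla G_j(p)=\int_\HH\big(\tilde f_j(q)-\tilde f_j(p)\big)\,(\nabla\chi)(q^{-1}p)\,dq.
\]
If $p\in B_{R-4}$ and $q^{-1}p\in B_1$, then $\|\tilde f(q)-\tilde f(p)\|_1\le7$. So on $B_{R-4}$ we have $\|G-\tilde f\|_1\le7$ and $\|\nabla G\|_1\le\beta$, where $\beta=1+7\int|\nabla\chi|$ is a universal constant. In particular, $G$ satisfies~\eqref{eq:coarse} on $B_{R-4}$ with $20$ in place of $6$.

Consequently $(20\beta)^{-1}G\circ\delta_{20}$ is $\big(1,(R-4)/20\big)$-admissible for $\e=\alpha/\beta$. Lemma~\ref{lem:iterate} now gives
\[
\log R\lesssim\alpha^{-4}\log(2/\alpha).
\]
Either $\alpha\le1/\log R$, or $\log(2/\alpha)\lesssim\log\log R$. In both cases $\alpha\lesssim(\log\log R/\log R)^{1/4}$.
\end{proof}

This completes the proofs of Theorems~\ref{thm:main}, \ref{thm:gap} and~\ref{thm:grid}.

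\section{Concluding remarks}

\paragraph{Five dimensions.}
With one more complex coordinate the short sides of the rectangle are not needed, and the exponent doubles.

\begin{theorem}\label{thm:five}
For every $n\ge3$ there is an $n$-point metric space $(X,d)$ of negative type with $c_1(X,d)\gtrsim\sqrt{\log n/\log\log n}$.
\end{theorem}

\begin{proof}
Replace $\C$ by $\C^2$ and $\Z^3$ by $\Z^5$, and read $\zeta\bar\xi$ as $\zeta_1\bar\xi_1+\zeta_2\bar\xi_2$. Lemma~\ref{lem:neg} holds with $\zeta^{\otimes k}$ in place of $\zeta^k$, and $\rho(p,[p])\le(\sqrt{17}+4)^{1/2}<3$. This time take $\eta=\e/2^7$. Apart from the proof of Lemma~\ref{lem:gain}, the proofs of the lemmas use only that $\eta\le2^{-7}$.

In that proof, choose $\nu$ as before, and then a unit vector $\mu\in\C^2$ with $\mu\bar\nu=0$. Let $\gamma$ move in the directions $i\mu,\mu,-i\mu,-\mu$, each for time $1/\eta$. It stays in $B_{6/\eta}$ and ends at $g=(0,4/\eta^2)$. With this $g$, inequality~\eqref{eq:loop} becomes
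\[
V(u)\le\frac2\eta A\big(|\partial_\mu u|+|\partial_{i\mu}u|\big).
\]
The vectors $\nu,\mu,i\mu$ are orthonormal in $\R^4$, so Cauchy--Schwarz gives
\[
|A\nabla u|+\frac{\eta^2}2V(u)\le\sqrt{1+2\eta^2}\,A|\nabla u|\le(1+\eta^2)A|\nabla u|.
\]
Now $\rho(\0,g)=256/\e$ and $|Q'|=|Q|/32$, so $\sum_jV(u_j)\ge255/32$. Summing over the coordinates again yields $\|A\nabla F(p)\|_1\le\lambda-2\eta^2$.

Section~\ref{sec:finish} then gives $\log R\lesssim\alpha^{-2}\log(2/\alpha)$. Since $\Z^5\cap B_R$ has $O(R^6)$ points, the theorem follows.
\end{proof}

By~\cite{NY22,NY18}, the exponents $1/4$ and $1/2$ are optimal for the respective groups. The present argument does not remove the factor $\log\log n$, which appears because each step uses up a range of scales polynomial in $1/\e$. Nor does it recover the isoperimetric inequalities of those papers.

\paragraph{Small $n$.}
In~\cite{CKN09} the bound is written as $c_1(X,d)\ge(\log n)^c$, with no constant factor. Metrics on at most four points embed isometrically into $L_1$, so this is to be read for $n\ge5$. It follows in that whole range from Theorem~\ref{thm:main}, by decreasing $c$, once we have one five-point metric of negative type with $c_1>1$. (Subsets of its $\ell_1$-sum with $\R$ then cover every $n\ge5$.) Take $d(a_1,a_2)=4/3$, $d(a_i,b_j)=1$ and $d(b_j,b_k)=2$, for $i\in\{1,2\}$ and distinct $j,k\in\{1,2,3\}$. These are the squared distances of a triangular bipyramid in $\R^3$. They violate the pentagonal inequality
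\[
d(a_1,a_2)+\sum_{j<k}d(b_j,b_k)\le\sum_{i,j}d(a_i,b_j),
\]
which holds in $L_1$~\cite{DL}.

\begin{thebibliography}{99}

\bibitem{ANT} T. Austin, A. Naor and R. Tessera. Sharp quantitative nonembeddability of the Heisenberg group into superreflexive Banach spaces. \emph{Groups Geom. Dyn.} 7, 2013.

\bibitem{Bou} J. Bourgain. Remarks on the extension of Lipschitz maps defined on discrete sets and uniform homeomorphisms. In \emph{Geometrical Aspects of Functional Analysis}, Lecture Notes in Math. 1267, Springer, 1987.

\bibitem{CNR} A. Chang, A. Naor and K. Ren. Optimal rounding for Sparsest Cut. In \emph{Proc. STOC}, 2025.

\bibitem{CK1} J. Cheeger and B. Kleiner. Differentiating maps into $L^1$, and the geometry of BV functions. \emph{Ann. of Math.} 171, 2010.

\bibitem{CK2} J. Cheeger and B. Kleiner. Metric differentiation, monotonicity and maps to $L^1$. \emph{Invent. Math.} 182, 2010.

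\bibitem{CKN09} J. Cheeger, B. Kleiner and A. Naor. A $(\log n)^{\Omega(1)}$ integrality gap for the Sparsest Cut SDP. In \emph{Proc. FOCS}, 2009. arXiv:0910.2024.

\bibitem{CKN11} J. Cheeger, B. Kleiner and A. Naor. Compression bounds for Lipschitz maps from the Heisenberg group to $L_1$. \emph{Acta Math.} 207:291--373, 2011.

\bibitem{Cyg} J. Cygan. Subadditivity of homogeneous norms on certain nilpotent Lie groups. \emph{Proc. Amer. Math. Soc.} 83, 1981.

\bibitem{DL} M. Deza and M. Laurent. \emph{Geometry of Cuts and Metrics}. Springer, 1997.

\bibitem{FSS} B. Franchi, R. Serapioni and F. Serra Cassano. Rectifiability and perimeter in the Heisenberg group. \emph{Math. Ann.} 321, 2001.

\bibitem{KV} S. Khot and N. Vishnoi. The Unique Games Conjecture, integrality gap for cut problems and embeddability of negative type metrics into $\ell_1$. In \emph{Proc. FOCS}, 2005.

\bibitem{LN} J. R. Lee and A. Naor. $L_p$ metrics on the Heisenberg group and the Goemans--Linial conjecture. In \emph{Proc. FOCS}, 2006.

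\bibitem{Mat} J. Matou\v sek. \emph{Lectures on Discrete Geometry}. Springer, 2002.

\bibitem{NY18} A. Naor and R. Young. Vertical perimeter versus horizontal perimeter. \emph{Ann. of Math.} 188, 2018.

\bibitem{NY22} A. Naor and R. Young. Foliated corona decompositions. \emph{Acta Math.} 229, 2022. arXiv:2004.12522.

\bibitem{OAI} OpenAI. Near-square-root logarithmic integrality gaps for uniform sparsest cut. Preprint, September 2026, \texttt{github.com/openai/math}.

\end{thebibliography}

\end{document}
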